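\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp laws for energy spreading in harmonic chains with long-range correlated random masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously how a localized excitation spreads in an infinite harmonic chain whose random masses are generated from a power spectrum $1/k^{\alpha}$. Simulations had indicated that the second moment $M_2(t)$ of the energy distribution keeps its uncorrelated exponents, $3/2$ and $1/2$, for all $0\le\alpha<1$. We prove that this holds only at $\alpha=0$. After an impulse, the mean of $M_2(t)$ lies between two constant multiples of $t^{(3-2\alpha)/(2-\alpha)}$. After a displacement it is of order $t^{(1-2\alpha)/(2-\alpha)}$ for $\alpha<1/2$, grows logarithmically in time average at $\alpha=1/2$, and stays bounded for $1/2<\alpha<1$. Correlations therefore slow the spreading down until the ballistic regime sets in at $\alpha=1$. We also obtain the tail of the energy profile, the growth of all other moments, and the exponents of individual samples. The disorder is not assumed to be weak.
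\end{abstract}
\maketitle

\section{Introduction}

Disorder localizes the vibrations of a one-dimensional solid, but it scatters long waves only weakly, and these waves control the transport of energy. For independent random masses the localization length diverges as $\omega^{-2}$ at low frequency~\cite{matsuda}. Analytical arguments and simulations then give $M_2(t)\propto t^{3/2}$ for the second moment of the energy distribution after an impulse, and $M_2(t)\propto t^{1/2}$ after a displacement~\cite{datta}. Both laws come from power-law tails of the averaged energy profile~\cite{lepri}. For independent disorder there are also rigorous results on the heat current and the normal modes~\cite{ajanki}, and on time-averaged transport in related quantum chains~\cite{jss,li}.

De Moura, Coutinho-Filho, Raposo and Lyra~\cite{source} introduced a chain whose masses have the power spectrum $1/k^\alpha$, following the electronic model of Ref.~\cite{ml}. Their simulations showed extended modes and ballistic spreading for $\alpha>1$. For weaker correlations they reported the exponents $3/2$ and $1/2$, independently of $\alpha$. The regime $\alpha\ge1$ is now understood to be governed by the normalization of the disorder, which makes a long sample locally uniform~\cite{kantelhardt,pires}.

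For $\alpha<1$ the disorder survives the thermodynamic limit, and the available predictions disagree. Second-order perturbation theory gives a localization length $\omega^{-(2-\alpha)}$~\cite{izrailev}. The self-consistent theory of John and Stephen~\cite{john} gives $\omega^{-2/(1+\alpha)}$, a discrepancy noted by Zakeri, Lepri and Wiersma~\cite{zakeri}. The work of the latter authors is the closest to ours. For a binary chain with L\'evy-distributed impurities, they superposed exponential mode profiles with the perturbative length and cut the result off at the sound front. In our notation this predicts the exponents $q-1/(2-\alpha)$ and $q-3/(2-\alpha)$ for the $q$th moment, which they compared with simulations. That argument is heuristic. It controls neither resonances between distant modes nor rare, nearly ordered stretches, and it conflicts with Ref.~\cite{source} if carried over to that model. We know of no proof of a sharp spreading law for a chain with non-summable mass correlations.

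Here we settle the question for the model of Ref.~\cite{source}, with the masses cut off so that they stay positive and bounded. We prove that the exponents have the form proposed in Ref.~\cite{zakeri}. For the power laws, our upper and lower bounds differ only by a constant factor and hold at every large time, without time averaging. In particular, the model has a second dynamical threshold at $\alpha=1/2$, beyond which a displacement excitation has a bounded second moment. Section II gives the estimates on the modes and the Lyapunov exponent. Section III states and proves the spreading laws.

\section{Formalism}

With unit spring constants, a vibration of frequency $\omega$ obeys
\begin{equation}
(2-\omega^2m_n)u_n=u_{n-1}+u_{n+1}. \label{motion}
\end{equation}
The masses of Ref.~\cite{source} are $5+X_n$, where
\begin{equation}
X_n=A_N\sum_{k=1}^{N/2}k^{-\alpha/2}\cos\Big(\frac{2\pi nk}{N}+\phi_k\Big),\qquad A_N^{-2}=\frac12\sum_{k=1}^{N/2}k^{-\alpha},
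\end{equation}
and the phases $\phi_k$ are independent and uniform. This rule can produce negative masses in a long chain. We therefore take $m_n=F(X_n)$, where $F$ is any $C^2$ function with
\begin{equation}
0<m_-\le F\le m_+,\qquad 0<F'\le C,\qquad |F''|\le CF'. \label{F}
\end{equation}
For example, $F$ may equal $5+x$ for $|x|\le4$ and level off exponentially outside. The last condition implies $e^{-C|y|}\le F'(x+y)/F'(x)\le e^{C|y|}$.

Angular brackets denote the disorder average, and $\bar m=\langle m_n\rangle$. Positive constants $c,C$ may depend on $\alpha$, $F$ and the order of a moment, and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$.

We let $N\to\infty$ first. For $\alpha\ge1$,
\[
\langle(X_{n+1}-X_n)^2\rangle\le CA_N^2\sum_kk^{-\alpha}(k/N)^2\to0,
\]
so the limit is a uniform chain with a single random mass $m$, as observed in Ref.~\cite{pires}. For $0\le\alpha<1$ we have $A_N\to0$. By Lindeberg's theorem the limit is then the centered stationary Gaussian sequence with spectral density
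\begin{equation}
S(k)=(1-\alpha)(\pi/|k|)^{\alpha},\qquad |k|\le\pi.
\end{equation}
Its law is invariant under reflection. Unless otherwise stated we work with this sequence, and we put
\begin{equation}
\xi(\omega)=\omega^{-(2-\alpha)},\qquad \Phi(u)=C\exp(-cu^{1-\alpha}).
\end{equation}
The constants in $\Phi$ may also change from line to line.

\emph{Two properties of the disorder.} Splitting the spectral integral at $|k|=1/r$ shows that the covariance matrix of $r$ consecutive $X_n$ has norm at most $Cr^\alpha$. By Gaussian concentration, any function $f$ of these variables with Euclidean Lipschitz constant one satisfies
\begin{equation}
{\rm Prob}(|f-\langle f\rangle|>u)\le2\exp(-cu^2/r^\alpha). \label{conc}
\end{equation}

Next, let $b_i$ be disjoint intervals of a common length $\ell$. Then we may write
\begin{equation}
X=Z+\sigma\sum_ig_i1_{b_i},\qquad \sigma=c\,\ell^{(\alpha-1)/2}\le1, \label{split}
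\end{equation}
where the $g_i$ are independent standard Gaussians and $Z$ is an independent centered Gaussian sequence. Decompositions of this type are used for Wegner estimates~\cite{fischer}.

To prove (\ref{split}), take a finitely supported sequence $a$, and put $c_i=\sum_{n\in b_i}a_n$ and $h=\sum_ic_i1_{b_i}$. We have $\|h-h(\cdot+d)\|^2\le4\min(d,\ell)\sum c_i^2$. For $\alpha>0$ we also have $|k|^\alpha\le C\sum_{d\ge1}d^{-1-\alpha}|1-e^{ikd}|^2$. Hence $\int|\hat h|^2/S\le C\ell^{1-\alpha}\sum c_i^2$, a bound which is immediate for $\alpha=0$. Since $a\cdot h=\sum c_i^2$, the Cauchy--Schwarz inequality gives $\sum c_i^2\le C\ell^{1-\alpha}{\rm Var}(a\cdot X)$. The covariance left for $Z$ is therefore nonnegative. It is dominated by that of $X$, so $Z$ also obeys (\ref{conc}).

\emph{Transfer matrices.} Following Dyson~\cite{dyson}, define on $\ell^2(\mathbb Z)$
\begin{equation}
(D\psi)_x=a_x\psi_{x+1}+a_{x-1}\psi_{x-1},\qquad a_{2n-1}=a_{2n}=m_n^{-1/2}.
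\end{equation}
Since $\|D\|\le2/\sqrt{m_-}$, it suffices to consider $0<\omega\le8/\sqrt{m_-}$. Put $\psi_{2n}=(-1)^n\sqrt{m_n}\,u_n$ and $\psi_{2n+1}=(-1)^np_n$. Then $D\psi=\omega\psi$ is equivalent to Eq.~(\ref{motion}), in the form
\begin{equation}
w_n=T_nw_{n-1},\qquad w_n=\begin{pmatrix}u_n\\p_n\end{pmatrix},\qquad
T_n=\begin{pmatrix}1&0\\ \omega m_n&1\end{pmatrix}\begin{pmatrix}1&-\omega\\0&1\end{pmatrix}.
\end{equation}
We write $T_{j,n}=T_n\cdots T_{j+1}$ and $w_n=|w_n|e_{\theta_n}$, with $e_\theta=(\cos\theta,\sin\theta)$. The matrices preserve area, so at fixed $w_0$ and for $1\le j\le n$,
\begin{equation}
\frac{\partial\theta_n}{\partial m_j}=\frac{\omega u_j^2}{|w_n|^2},\qquad
\frac{\partial\theta_n}{\partial\omega}=\frac{1}{|w_n|^2}\sum_{i=1}^n(p_{i-1}^2+m_iu_i^2). \label{der}
\end{equation}
For a solution fixed at its right end, the same formulas hold with the opposite sign.

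The phase thus increases with frequency, and it moves by at most $C\omega$ per step. Counting its turns shows that $D$, restricted to $r$ consecutive sites, has at most $C(1+\omega r)$ eigenvalues in $[-\omega,\omega]$. The density of states $\mathcal N(I)=\langle1_I(D)_{00}+1_I(D)_{11}\rangle$ therefore satisfies
\begin{equation}
\mathcal N([-\omega,\omega])\le C\omega. \label{dos}
\end{equation}

Let $\ell_1=\lceil\delta_1/\omega\rceil$, with $\delta_1$ so small that $|w_{j+i}-w_j|\le|w_j|/4$ for $0\le i<\ell_1$. If $|p_j|\ge|w_j|/2$, then $|u_{j+\ell_1}-u_j|\ge\delta_1|w_j|/4$. Otherwise $|u_j|\ge|w_j|/2$. In both cases
\begin{equation}
u_j^2+u_{j+\ell_1}^2\ge c|w_j|^2,\qquad \cos^2\theta_j+\cos^2\theta_{j+\ell_1}\ge c. \label{trans}
\end{equation}

We first show that the phase is randomized over the length
\[
L=2\ell_1+\lceil\omega^{-2/(1+\alpha)}\rceil\asymp\omega^{-2/(1+\alpha)}\le C\xi,
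\]
while the amplitude stays of order one.

\medskip\noindent\textbf{Lemma 1.} \emph{Every moment of $\Theta=\max_{0\le n\le L}\|T_{0,n}\|$ is bounded uniformly in $\omega$.}

\emph{Proof.} Only small $\omega$ needs an argument. The matrix $\bar T=\langle T_n\rangle$ preserves the form $\bar mu^2+p^2-\omega\bar mup$, so its powers are uniformly bounded. Moreover,
\[
\bar T^{-n}T_{0,n}=(1+V_n)\cdots(1+V_1),\qquad V_n=\omega(m_n-\bar m)\,\bar T^{-n}\begin{pmatrix}0&0\\1&0\end{pmatrix}\bar T^n.
\]
For $\alpha=0$ this product is a martingale. Let $y_n$ be the $L^p$ norm of its running maximum, with $p\ge2$. Burkholder's inequality gives $y_n^2\le C+C\omega^2\sum_{j<n}y_j^2$. The claim follows because $\omega^2L\le C$.

For $\alpha>0$ we use Young's argument~\cite{young}. Fix $1/2<\beta<(1+\alpha)/2$. For dyadic intervals $J\subset[1,L]$, put $V_J=\sum_{n\in J}V_n$ and $\mathcal K=\max_J\|V_J\|(L/|J|)^\beta$. By (\ref{conc}), for $u\ge1$,
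\[
{\rm Prob}(\mathcal K>u)\le C\sum_{2^l\le L}\frac{L}{2^l}\exp\big[-cu^2(L/2^l)^{1+\alpha-2\beta}\big]\le Ce^{-cu^2}.
\]
Let $h_J=\mathcal K(|J|/L)^\beta$ and $C_0=4/(4^\beta-2)$, and call $J$ short if $C_0h_J\le1$. The ordered product over a short $J$ differs from $1+V_J$ by at most $C_0h_J^2$. Indeed, if this holds for the two halves of $J$, each with parameter $h$, the error for $J$ is at most $2C_0h^2+(2h)^2=C_0h_J^2$.

Any interval $[1,n]$ is a union of at most $C(1+\mathcal K^{1/\beta})$ short intervals of maximal length and at most one of each smaller length. Thus $\ln\Theta\le C(1+\mathcal K^{1/\beta})$. If no interval is short, then $L\le C\mathcal K^{1/\beta}$ and the same bound is trivial. Since $1/\beta<2$, the lemma follows. $\square$

\medskip
Let $D_M$ be the restriction of $D$ to $[-2M,2M]$. Let $w^-$ and $w^+$ be the solutions satisfying its left and right boundary conditions, $w^-_{-M-1}=w^+_M=(1,0)$. Then $w_n^-$ depends only on the masses $m_j$ with $j\le n$, and $w_n^+$ only on those with $j>n$.

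\medskip\noindent\textbf{Lemma 2.} \emph{Let $f(\theta)\ge0$ be a continuous $\pi$-periodic function that may depend on the masses with $j>n$. If $n-L\ge-M$, then}
\begin{equation}
\langle f(\theta_n^-)\rangle\le C\Big\langle\Big(\int_0^\pi f\,d\theta\Big)^2\Big\rangle^{1/2}.
\end{equation}
\emph{The same holds for $\theta_n^+$ if $f$ depends on the masses with $j\le n$ and $n+L\le M$.}

\emph{Proof.} Apply (\ref{split}) to the single block $b=(n-L,n]$, so that $\sigma\omega L\asymp1$. Neither $f$ nor $w^-_{n-L}$ depends on $g$. By (\ref{der}),
\[
v=\partial_g\theta_n^-=\sigma\omega\sum_{j\in b}F'(X_j)\,u_j^2/|w_n|^2.
\]
Let $\Theta$ refer to this block. Equation (\ref{trans}) and the inequality between arithmetic and harmonic means give
\[
1/v\le C\Theta^4L^{-1}\sum_{j\in b}1/F'(X_j).
\]
Normalizing $|w_{n-L}|=1$, we have $|\partial_gw_j|\le C\Theta^3$, and so $|\partial_gv|\le C\Theta^8$. By Lemma 1 and (\ref{F}), all moments of $1/v$ and $\partial_gv$ are bounded.

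Put $f_0=\int_0^\pi f$ and write $f=f_0/\pi+\tilde f'$, with $\tilde f$ periodic and $|\tilde f|\le f_0$. Since $\tilde f'(\theta_n^-)=v^{-1}\partial_g\tilde f(\theta_n^-)$, integration by parts in $g$ gives
\[
\langle f(\theta_n^-)\rangle\le\big\langle f_0\,\big(1+|g|/v+|\partial_gv|/v^2\big)\big\rangle.
\]
There are no boundary terms, because $1/v$ grows at most exponentially in $g$. The Cauchy--Schwarz inequality proves the claim. For $\theta_n^+$ use the block $(n,n+L]$, which changes only the sign of $v$ and the powers of $\Theta$. $\square$

\medskip
To obtain growth on the scale $\xi$ we use the unitary representation
\[
(U_Tf)(\theta)=|T^{-1}e_\theta|^{-1}f(T^{-1}\theta)
\]
of $SL(2,\mathbb R)$ on $L^2([0,\pi),d\theta/\pi)$, where $T\theta$ is the direction of $Te_\theta$. For independent disorder this method goes back to Refs.~\cite{furstenberg,svw}. Define
\[
\Xi(T)=(1,U_T1)=\int_0^\pi|T^{-1}e_\theta|^{-1}\frac{d\theta}{\pi}\le1.
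\]

\noindent\textbf{Lemma 3.} \emph{For all $r\ge1$, $\langle\Xi(T_{0,r})\rangle\le\Phi(r/\xi)$.}

\emph{Proof.} We may assume $r\ge2\ell_1$. Cut $[1,r]$ into segments of length $\ell_1$ and a remainder. Apply (\ref{split}), taking for $b_i$ the last $\ell=\lceil\delta/\omega\rceil$ sites of the $i$th segment. The constant $\delta\le\delta_1$ is fixed below. Given $Z$, the transfer matrices $T^{(i)}$ of the segments are independent. Let $\mathbb E$ be the average over the $g_i$, and put
\[
s_i(g_i)=\sigma\omega\sum_{j\in b_i}F'(Z_j+\sigma g_i).
\]
We claim that for two consecutive segments
\begin{equation}
\|\mathbb E\,U_{T^{(2)}T^{(1)}}\|^2\le1-c\min_{i=1,2}s_i(0)^2. \label{gap}
\end{equation}

Let $\theta^{(i)}$ be the phase at the end of segment $i$, as a function of the incoming phase $\theta$. By (\ref{der}), $\partial_{g_i}\theta^{(i)}=s_i[\cos^2\theta^{(i)}+O(\delta)]$. Given $\varepsilon>0$, choose a smooth $\pi$-periodic $\varphi$ with $\varphi'\cos^2\theta\ge\cos^2\theta-\varepsilon$. It suffices that $1-\varphi'$ be a narrow bump of integral $\pi$ centered at $\pi/2$. Then choose $\delta$ so small that
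\[
\partial_{g_i}\varphi(\theta^{(i)})\ge s_i\,(\cos^2\theta^{(i)}-2\varepsilon).
\]
For a unit vector $f$, put $f_1=U_{T^{(1)}}f$, $f_2=U_{T^{(2)}}f_1$ and
\[
\Psi_i=(f_i,\varphi f_i)=\int_0^\pi\varphi(\theta^{(i)})|f(\theta)|^2\frac{d\theta}{\pi}.
\]
From (\ref{F}) and (\ref{trans}),
\[
\sum_{i=1,2}\frac{\mathbb E\,\partial_{g_i}\Psi_i}{s_i(0)}\ge c\,\mathbb Ee^{-C|g_1|-C|g_2|}-4\varepsilon\,\mathbb Ee^{C|g_1|}.
\]
These constants do not depend on $\varepsilon$ or $\delta$, so we can fix $\varepsilon$ to make the right side positive. On the other hand,
\[
(\mathbb E\,\partial_{g_i}\Psi_i)^2=(\mathbb E\,g_i\Psi_i)^2\le{\rm Var}\,\Psi_i\le4\|\varphi\|_\infty^2\,(1-\|\mathbb Ef_i\|^2),
\]
because $f\mapsto(f,\varphi f)$ has Lipschitz constant $2\|\varphi\|_\infty$ on the unit sphere. Independence gives $\|\mathbb Ef_2\|\le\|\mathbb Ef_1\|$, and (\ref{gap}) follows.

By (\ref{conc}), $\sum_{j=1}^rZ_j^2\le4r$ except with probability $2\exp(-cr^{1-\alpha})$. Group the segments into disjoint pairs, whose number is of order $\omega r$. When the bound on $Z$ holds, at least half of the pairs have $\sum Z_j^2\le C\ell_1$. For those pairs, Jensen's inequality and $\ell\asymp\ell_1\asymp1/\omega$ give
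\[
s_i(0)\ge c\,\sigma\omega\ell\,\exp\Big(-\frac C\ell\sum_{j\in b_i}|Z_j|\Big)\ge c\,\omega^{(1-\alpha)/2}.
\]
Multiplying the bounds (\ref{gap}) yields $\langle\Xi\rangle\le\exp(-cr/\xi)+2\exp(-cr^{1-\alpha})\le\Phi(r/\xi)$. $\square$

\medskip
We now pass to the normalized eigenvectors $\psi_\nu$ of $D_M$, with eigenvalues $\lambda_\nu$. As in the method of Kunz and Souillard~\cite{kunz}, we replace the sum over modes by an integral over frequency. Sharp spreading laws require that no power of $\omega$ be lost in this step. Put $I_\omega=(\omega/2,2\omega)$.

\medskip\noindent\textbf{Lemma 4.} \emph{For every $x$, every $R\ge C\xi(\omega)$ and all sufficiently large $M$,}
\begin{equation}
\Big\langle\sum_{|\lambda_\nu|\in I_\omega}\psi_\nu(x)^2\sum_{|y-x|\ge R}\psi_\nu(y)^2\Big\rangle\le\omega\,\Phi(R/\xi). \label{modes}
\end{equation}

\emph{Proof.} By reflection it is enough to treat $y\ge x+R$. By the symmetry $\psi_x\to(-1)^x\psi_x$ it is enough to treat $\lambda_\nu>0$. Put $n=\lfloor x/2\rfloor$ and $r=\lfloor R/5\rfloor$, so that $r\ge L$ throughout $I_\omega$. For the solution $w^+$ at frequency $\lambda$, define
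\[
Y(\lambda)=\frac{\sum_{n+2r<j\le M}(m_ju_j^2+p_j^2)}{\sum_{n<j\le M}(m_ju_j^2+p_j^2)}\le1.
\]
This depends only on the masses with $j>n$.

The eigenvalues are the zeros of $\vartheta=\theta_n^--\theta_n^+$ modulo $\pi$. By (\ref{der}), $\psi_\nu(x)^2\le C/\vartheta'(\lambda_\nu)$. The sum to be bounded is therefore at most
\[
C\liminf_{\epsilon\to0}\int_{I_\omega}\delta_\epsilon(\vartheta)\,Y\,d\lambda,
\]
where $\delta_\epsilon$ is a continuous periodic approximate identity. Let $[\,\cdot\,]$ denote the average over the disorder and over $\lambda\in I_\omega$. Fatou's lemma and Lemma 2 bound the mean of this expression by $C\omega[Y]^{1/2}$. It remains to prove $[Y]\le\Phi(r/\xi)$.

Cut $(n+2r,M]$ into blocks with left endpoints $n_i=n+ir$, $i\ge2$, letting the last block have length between $r$ and $2r$. For a block $B$, let $D_B$ be the restriction of $D_M$ to the sites $2j,2j+1$ with $j\in B$. Let $\Gamma$ project onto its two end sites, or only the left one for the last block.

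The matrix $\mathcal G=(D_B-\lambda-i\Gamma)^{-1}$ exists, since a null vector would vanish at an end site and hence everywhere. Applying $\mathcal G^{-1}$ to the restricted solution gives a vector supported on the end sites. Therefore
\begin{equation}
\sum_{j\in B}|w_j^+|^2\le C\Lambda_i\,(|w^+_{n_i}|^2+|w^+_{n_{i+1}}|^2),\qquad \Lambda_i={\rm tr}\,\mathcal G\Gamma\mathcal G^*={\rm Im\,tr}\,\mathcal G. \label{delay}
\end{equation}
The term with $n_{i+1}$ is absent for the last block.

Now $\Lambda_i=-\partial_\lambda\arg\det(D_B-\lambda-i\Gamma)$. This determinant equals $\det(D_B-\lambda)$ times at most two factors $1-id$ with real $d$. Its argument thus changes by at most $2\pi$ between consecutive eigenvalues of $D_B$. The eigenvalue count preceding (\ref{dos}) gives $[\Lambda_i]\le Cr$.

Put $\rho_i=r^{-1}\sum_{n<j\le n+r}|w^+_{n_i}|/|w_j^+|$. Each ratio equals $|T_{j,n_i}^{-1}e_\theta|^{-1}$ at $\theta=\theta^+_{n_i}$, and $n_i-j\ge(i-1)r$. Lemmas 2 and 3 give $[\rho_i]\le\Phi((i-1)r/\xi)$. By (\ref{delay}) and Jensen's inequality, $Y\le C\sum_i(\Lambda_i/r)(\rho_i+\rho_{i+1})^2$. Finally $Y\le Y^{1/4}$, so
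\[
[Y]\le C\sum_{i\ge2}[\Lambda_i/r]^{1/4}[\rho_i+\rho_{i+1}]^{1/2}\le\Phi(r/\xi).\qquad\square
\]

\medskip
We also need to know that the modes are not localized on a scale shorter than $\xi$. For ${\rm Im}\,z>0$, let $\psi$ solve $D\psi=z\psi$ and be square summable at $+\infty$. The Lyapunov exponent is $\gamma(z)=\langle\ln|\psi_0/\psi_2|\rangle$.

Each ratio $\psi_{x+1}/\psi_x$ is $-a_x$ times a diagonal element of a half-line resolvent. It is analytic and, on compact sets, bounded away from zero and infinity. Hence $\gamma$ is harmonic. With $\Sigma_x=\sum_{y\ge x}|\psi_y|^2$, the sequence $\ln(\Sigma_{2n}/|\psi_{2n}|^2)$ is bounded and stationary, so
\begin{equation}
\langle\ln(\Sigma_0/\Sigma_{2n})\rangle=2n\gamma(z)>0\qquad(n\ge1). \label{kotani}
\end{equation}
Identities of this kind are familiar from Kotani theory~\cite{deiftsimon}. The next bound is a sum rule in the spirit of Ref.~\cite{deiftkillip}.

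\medskip\noindent\textbf{Lemma 5.} \emph{For small $\omega$ and all $\eta>0$,}
\begin{equation}
\frac1\omega\int_\omega^{2\omega}\gamma(E+i\eta)\,dE\le C(\omega^{2-\alpha}+\eta).
\end{equation}

\emph{Proof.} We first take $z=i\epsilon$ with $\epsilon$ small. The decaying solution of (\ref{motion}) is then positive and decreasing, and $\rho_n=(u_{n-1}-u_n)/(\epsilon u_n)$ obeys
\[
\rho_n=\frac{\rho_{n+1}}{1+\epsilon\rho_{n+1}}+\epsilon m_n,\qquad \gamma(i\epsilon)=\langle\ln(1+\epsilon\rho_0)\rangle.
\]
By monotonicity, $\rho_n$ lies between the positive fixed points for $m_-$ and $m_+$, so $\rho_n\asymp1$. The deviation $\zeta_n=\rho_n-\sqrt{\bar m}$ satisfies
\[
\zeta_n=\big[1-\epsilon(\rho_{n+1}+\sqrt{\bar m})\big]\zeta_{n+1}+\epsilon(m_n-\bar m)+O(\epsilon^2).
\]
Iterating and summing by parts gives
\[
|\zeta_0|\le C\epsilon^2\sum_{j\ge0}e^{-c\epsilon j}\Big|\sum_{i=0}^j(m_i-\bar m)\Big|+C\epsilon.
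\]
By (\ref{conc}), the inner sum has $L^2$ norm at most $C(j+1)^{(1+\alpha)/2}$. Hence $\langle\zeta_0^2\rangle\le C\epsilon^{1-\alpha}$. Averaging the recursion gives $2\sqrt{\bar m}\langle\zeta_0\rangle+\langle\zeta_0^2\rangle=O(\epsilon)$. It follows that
\begin{equation}
\gamma(i\epsilon)=\epsilon\sqrt{\bar m}+O(\epsilon^{2-\alpha}). \label{imag}
\end{equation}

As a positive harmonic function, $\gamma$ has the Herglotz representation
\[
\gamma(E+i\eta)=b\eta+\int\frac{\eta\,d\mu_0(\lambda)}{(\lambda-E)^2+\eta^2},\qquad b\ge0,\quad\mu_0\ge0.
\]
Equation (\ref{imag}) gives $b+\int\lambda^{-2}d\mu_0=\sqrt{\bar m}$, and also
\[
\int\frac{6\omega^3\,d\mu_0(\lambda)}{(\lambda^2+\omega^2)(\lambda^2+4\omega^2)}=2\gamma(i\omega)-\gamma(2i\omega)\le C\omega^{2-\alpha}.
\]
Thus $\mu_0([-4\omega,4\omega])\le C\omega^{3-\alpha}$. When the representation is integrated over $E\in[\omega,2\omega]$, this part of $\mu_0$ contributes at most $C\omega^{3-\alpha}$. The remaining terms contribute at most $C\eta\omega$. $\square$

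\section{Energy transport}

Let $Q_n$ and $P_n$ be the displacement and momentum of the $n$th mass. The conserved energy is $H=\sum_nh_n$, with
\begin{equation}
h_n=\frac{P_n^2}{2m_n}+\frac14\big[(Q_{n+1}-Q_n)^2+(Q_n-Q_{n-1})^2\big].
\end{equation}
Initially only $P_0$ is nonzero (impulse excitation) or only $Q_0$ is nonzero (displacement excitation). The moments and the tail of the energy distribution are
\begin{equation}
M_q(t)=\sum_n|n|^q\,\frac{h_n(t)}H,\qquad W(R,t)=\sum_{|n|>R}\frac{h_n(t)}H.
\end{equation}
A bar denotes the time average $\overline{f}(t)=(2/t)\int_0^\infty e^{-2t'/t}f(t')\,dt'$.

\medskip\noindent\textbf{Theorem.} \emph{Let $0\le\alpha<1$ and let $F$ satisfy (\ref{F}). Put $\kappa=1/(2-\alpha)$ for the impulse excitation and $\kappa=3/(2-\alpha)$ for the displacement excitation.}

\emph{(i) For all $R\ge1$ and all $t$, $\langle W(R,t)\rangle\le CR^{-\kappa}$. For all large $t$,}
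\begin{equation}
\langle W(ct,t)\rangle\ge ct^{-\kappa},\qquad \langle\overline W(R,t)\rangle\ge cR^{-\kappa}\quad(1\le R\le ct). \label{lower}
\end{equation}

\emph{(ii) For $q>\kappa$ and all large $t$, $\langle M_q(t)\rangle\asymp t^{q-\kappa}$. For $0<q<\kappa$, $\langle M_q(t)\rangle$ is bounded. For $q=\kappa$ and large $t$, $\langle M_q(t)\rangle\le C\ln t$ and $\langle\overline{M_q}(t)\rangle\asymp\ln t$.}

\emph{(iii) For $q\ge\kappa$, with probability one, $\ln\overline{M_q}(t)/\ln t\to q-\kappa$.}

\medskip
We first derive the estimates that are common to both excitations. Put
\[
\psi_{2n}=(-1)^nP_n/\sqrt{m_n},\qquad \psi_{2n+1}=i(-1)^n(Q_{n+1}-Q_n).
\]
Hamilton's equations become $i\dot\psi=D\psi$, and
\[
2h_n=|\psi_{2n}|^2+\tfrac12|\psi_{2n-1}|^2+\tfrac12|\psi_{2n+1}|^2.
\]
Up to a phase, the normalized initial vector is $\delta_0$ for the impulse and $\sqrt{m_0/2}\,D\delta_0$ for the displacement. Define the seminorm
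\[
\tau_R(f)=\Big\langle\sum_{|y|>R}|f(D)_{y0}|^2\Big\rangle^{1/2}.
\]
With $f(\lambda)=e^{-it\lambda}$ or $\lambda e^{-it\lambda}$, respectively, we have
\begin{equation}
c\,\tau_{2R+1}(f)^2\le\langle W(R,t)\rangle\le C\,\tau_{2R-1}(f)^2. \label{Wtau}
\end{equation}

The power series of $e^{-itD}$ gives the deterministic bound
\begin{equation}
W(R,t)\le Ce^{Ct-R}. \label{cone}
\end{equation}
It also shows that, at fixed $t$, $M_q(t)$ is a bounded function of the masses that is continuous under sitewise convergence. Our averages are thus the $N\to\infty$ limits of those for a finite chain excited at its center.

\emph{Confinement of a frequency band.} Let $f$ be continuous and vanish unless $|\lambda|\in I_\omega$. Then
\begin{equation}
\tau_R(f)^2\le\|f\|_\infty^2\,\omega\,\Phi(R/\xi),\qquad R\ge C\xi(\omega). \label{band}
\end{equation}
To see this, take $\mathcal A=[-2R,-R]$ and $\mathcal B=[R,R']$. Divide the modes of $D_M$ into two classes: those with at least half of their weight on $y\ge0$, and the rest. By orthonormality, the part of $1_{\mathcal A}f(D_M)1_{\mathcal B}$ due to the first class has squared Hilbert--Schmidt norm at most
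\[
\sum_{\nu\ \text{in first class}}|f(\lambda_\nu)|^2\|1_{\mathcal A}\psi_\nu\|^2\le2\sum_\nu|f(\lambda_\nu)|^2\sum_{x\in\mathcal A}\psi_\nu(x)^2\sum_{y\ge0}\psi_\nu(y)^2.
\]
The second class obeys the same bound with $x\in\mathcal B$ and $y<0$. Lemma 4 gives
\[
\langle\|1_{\mathcal A}f(D_M)1_{\mathcal B}\|_{\rm HS}^2\rangle\le\|f\|_\infty^2\,\omega\sum_{|x|\ge R}\Phi(|x|/\xi)\le\|f\|_\infty^2\,\omega\,\xi\,\Phi(R/\xi).
\]
Let $M\to\infty$, so that $f(D_M)\to f(D)$ strongly, and then let $R'\to\infty$. By stationarity and reflection, each even $x\in\mathcal A$ contributes at least $\tau_{3R}(f)^2/2$ to the left side. There are of order $R$ such sites. This proves (\ref{band}) after renaming $3R$ as $R$.

\emph{Escape of a frequency band.} Let $G_y=[(D-z)^{-1}]_{y0}$, with $z=E+i\eta$ bounded. Let $\Delta_n$ be the sum of $\ln(\Sigma_0/\Sigma_{2n})$ and its mirror image on the left half-line. Then
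\begin{equation}
\sum_{|y|\ge2n}|G_y|^2\ge c\,e^{-\Delta_n}/\Delta_1. \label{flux}
\end{equation}
Indeed, $a_{-1}G_{-1}+a_0G_1-zG_0=1$, so after a possible reflection $|G_0|^2+|G_1|^2\ge c$. For $y\ge0$, $G_y$ is the decaying solution. With this normalization, $\Delta_1\ge(\Sigma_0-\Sigma_2)/\Sigma_0\ge c/\Sigma_0$ and $\Sigma_{2n}\ge\Sigma_0e^{-\Delta_n}$, which gives (\ref{flux}).

Now take $R$ large and set
\begin{equation}
\eta=1/R,\qquad \omega=R^{-1/(2-\alpha)}, \label{scales}
\end{equation}
so that $\eta/\omega\to0$. By (\ref{kotani}) and Lemma 5, the average of $\Delta_n$ over the disorder and over $E\in[\omega,2\omega]$ is at most $Cn\eta$. By Markov's inequality, $\Delta_1\le C\eta$ and $\Delta_{\lceil R\rceil}\le C$ on at least half of this product space. Hence
\begin{equation}
\eta\int_\omega^{2\omega}\Big\langle\sum_{|y|\ge2R}|G_y|^2\Big\rangle dE\ge c\,\omega. \label{escape}
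\end{equation}

\emph{Removal of the time average.} Equation (\ref{escape}) only controls an average over times of order $R$. To go further we use a variant of the current correlation measure~\cite{bellissard}.

The functional $\mathcal T(O)=\langle O_{00}+O_{11}\rangle$ is a positive trace on bounded operators that are covariant under shifts of the masses. Let $(D_k)_{yx}=e^{ik(y-x)}D_{yx}$. Left multiplication by $D$ and right multiplication by $D_k$ commute, and both are self-adjoint for the inner product $\mathcal T(O^*O')$. Their joint spectral measure at the identity gives $I\times I'$ the weight $\mathcal T(1_I(D)1_{I'}(D_k))$. Let $\mu$ be its average over $k\in[0,1/R]$. Both marginals of $\mu$ equal $\mathcal N$.

Computing the squared norm of $f(D)-f(D_k)$ in two ways gives
\begin{equation}
\int|f(\lambda)-f(\lambda')|^2d\mu=\sum_{x=0,1}\sum_y\Big(2-2\,{\rm sinc}\frac{y-x}R\Big)\langle|f(D)_{yx}|^2\rangle, \label{form}
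\end{equation}
where ${\rm sinc}\,u=\sin u/u$. Since $\|D-D_k\|\le C\eta$, we also have
\begin{equation}
\int_{\lambda\in I}(\lambda-\lambda')^2d\mu\le C\eta^2\mathcal N(I), \label{second}
\end{equation}
and likewise with $\lambda'\in I$.

Apply (\ref{form}) to $f(\lambda)=(\lambda-z)^{-1}$. The weight on the right is at least one for $|y-x|\ge2R$, so (\ref{escape}) gives $\int\mathcal R\,d\mu\ge c\omega$, where
\[
\mathcal R(\lambda,\lambda')=\eta\int_\omega^{2\omega}\Big|\frac1{\lambda-z}-\frac1{\lambda'-z}\Big|^2dE\le\frac{2\pi(\lambda-\lambda')^2}{(\lambda-\lambda')^2+4\eta^2}.
\]
If neither $\lambda$ nor $\lambda'$ lies in $[\omega/2,3\omega]$, then
\[
\mathcal R\le C\eta\omega\big[(\lambda^2+\omega^2)^{-1}+(\lambda'^2+\omega^2)^{-1}\big].
\]
By (\ref{dos}), these pairs contribute at most $C\eta=o(\omega)$. The other pairs have total measure at most $C\omega$. Among them, those with $|\lambda-\lambda'|<\eta/K$ contribute at most $C\omega/K^2$. By (\ref{second}), so do those with $|\lambda-\lambda'|>K\eta$. For a large constant $K$ we conclude that
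\begin{equation}
\mu(\Omega)\ge c\omega,\qquad \Omega=\{\lambda,\lambda'\in[\omega/4,4\omega]:\ \eta/K\le|\lambda-\lambda'|\le K\eta\}. \label{Omega}
\end{equation}

Let $\chi$ be smooth, compactly supported in $(0,\infty)$ and equal to one on $[1/4,4]$. Put
\[
f_1(\lambda)=\chi(|\lambda|/\omega)\sin t\lambda,\qquad f_2(\lambda)={\rm sgn}(\lambda)\,\chi(|\lambda|/\omega)\cos t\lambda.
\]
These functions are odd, so $f_i(D)$ only connects sites of opposite parity. By symmetry and stationarity, the terms $x=0$ and $x=1$ in (\ref{form}) are then equal. Splitting the sum at $|y|=2\varepsilon R$ and using (\ref{dos}) gives
\[
\int_\Omega4\sin^2\frac{t(\lambda-\lambda')}2\,d\mu\le C\varepsilon^2\omega+C\sum_{i=1,2}\tau_{2\varepsilon R}(f_i)^2.
\]
On $\Omega$ the integrand is bounded below by a positive constant at $t=R/K$. So is its time average for every $t\ge R$. For a small fixed $\varepsilon$, (\ref{Omega}) therefore yields
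\begin{equation}
\sum_{i=1,2}\tau_{2\varepsilon R}(f_i)^2\ge c\,\omega \label{filtered}
\end{equation}
at $t=R/K$, and in time average for every $t\ge R$.

Finally, the frequency filter can be removed. If $\varphi$ is smooth with compact support, Jackson's theorem approximates $\varphi(\lambda/\omega)$ on the spectrum by a polynomial of degree at most $\varepsilon R$, with error $O((\omega R)^{-p})$ for every $p$. Such a polynomial in $D$ has range at most $\varepsilon R$. By (\ref{scales}), $\omega R$ is a positive power of $R$. Thus, for every $p$,
\begin{equation}
\tau_{2\varepsilon R}\big(\varphi(\cdot/\omega)f\big)\le C\tau_{\varepsilon R}(f)+C_pR^{-p}\|f\|_\infty, \label{filter}
\end{equation}
where the supremum is over $|\lambda|\le2/\sqrt{m_-}$.

\subsection{Impulse excitation}

For the upper bound, put $\omega_l=2^lC_1R^{-1/(2-\alpha)}$, with $C_1$ so large that (\ref{band}) applies for all $l\ge0$. A continuous partition of unity splits $e^{-it\lambda}$ into a piece supported in $|\lambda|\le\omega_0$ and pieces that vanish unless $|\lambda|\in I_{\omega_l}$. We use (\ref{dos}) for the first piece and (\ref{band}) for the others:
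\begin{equation}
\tau_R(e^{-it\lambda})\le C\omega_0^{1/2}+\sum_{l\ge0}\omega_l^{1/2}\,\Phi(2^{l(2-\alpha)})\le C\omega_0^{1/2}. \label{sum}
\end{equation}
With (\ref{Wtau}), this is the upper bound in (i).

For the lower bound, apply (\ref{filter}) to $f=\sin t\lambda$ and $f=\cos t\lambda$. Since $D$ is real, both have tails no larger than that of $e^{-it\lambda}$. Equation (\ref{filtered}) then gives
\[
\tau_{\varepsilon R}(e^{-it\lambda})^2\ge c\,\omega=cR^{-\kappa}
\]
at $t=R/K$, and in time average for $t\ge R$. This proves (\ref{lower}). Bounded values of $R$ are covered because $W$ decreases with $R$.

Part (ii) follows from $M_q=q\int_0^\infty R^{q-1}W(R,t)\,dR$. For the upper bounds, use (i) for $1\le R\le Ct$ and (\ref{cone}) beyond. For $q>\kappa$, the lower bound follows from $M_q\ge(ct)^qW(ct,t)$. For $q=\kappa$, integrate the second bound in (\ref{lower}).

For (iii), take $t=2^l$. By (ii), Markov's inequality and the Borel--Cantelli lemma, almost surely $\overline{M_q}(t)\le l^3t^{q-\kappa}$ for all large $l$. For the converse, use (\ref{scales}) with $R=t$ and put $n=\lfloor t/l^2\rfloor$. The average of $t\Delta_1+l^2\Delta_n$ over $E\in[\omega,2\omega]$ has bounded mean. Almost surely it is therefore at most $l^2$ for all large $l$. On half of these frequencies, $\Delta_1\le2l^2/t$ and $\Delta_n\le2$. Parseval's identity reads
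\[
\overline{|(e^{-itD})_{y0}|^2}=\frac\eta\pi\int|G_y(E+i\eta)|^2dE.
\]
Together with (\ref{flux}), it gives
\begin{equation}
\overline{M_q}(t)\ge c\,n^q\,\omega/l^2\ge c\,l^{-2q-2}\,t^{q-\kappa}. \label{as}
\end{equation}
Since $t\,\overline{M_q}(t)$ increases with $t$, the limit extends from dyadic times to all times. This completes the proof for the impulse.

For the second moment we have obtained
\begin{equation}
\langle M_2(t)\rangle\asymp t^{(3-2\alpha)/(2-\alpha)},\qquad 0\le\alpha<1.
\end{equation}
The exponent decreases from $3/2$ toward $1$. At $\alpha=0.75$, the value simulated in Ref.~\cite{source}, it equals $6/5$.

For $\alpha\ge1$ the limiting chain is uniform. Its group velocity has magnitude $\cos(k/2)/\sqrt m$, and the impulse excites all wave vectors equally. Hence $\langle M_2(t)\rangle/t^2\to\langle1/m\rangle/2$, and the exponent jumps from $1$ to $2$ at $\alpha=1$.

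\subsection{Displacement excitation}

The function to be estimated is now $\lambda e^{-it\lambda}$. Each term of (\ref{sum}) acquires a factor of at most $2\omega_l$, so
\[
\tau_R(\lambda e^{-it\lambda})^2\le C\omega_0^3\le CR^{-3/(2-\alpha)}.
\]
For the lower bound, write $f_1=\omega^{-1}\varphi(\lambda/\omega)\,\lambda\sin t\lambda$ with $\varphi(u)=\chi(|u|)/u$, and similarly for $f_2$. Equations (\ref{filtered}) and (\ref{filter}) give $\tau_{\varepsilon R}(\lambda e^{-it\lambda})^2\ge c\,\omega^3$ at the same times as before. This proves (i) with $\kappa=3/(2-\alpha)$, and (ii) follows as above.

For (iii), note that $(D-z)^{-1}D\delta_0=\delta_0+z(D-z)^{-1}\delta_0$. The middle expression in (\ref{as}) thus acquires a factor $|z|^2\ge\omega^2$, and the rest of the argument is unchanged. The theorem is proved. $\square$

The exponent $\kappa$ now crosses $2$ at $\alpha=1/2$, which gives three regimes:
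\begin{equation}
\begin{aligned}
\langle M_2(t)\rangle&\asymp t^{(1-2\alpha)/(2-\alpha)},&\qquad&0\le\alpha<1/2,\\
\langle\overline{M_2}(t)\rangle&\asymp\ln t,&&\alpha=1/2,\\
\sup_t\,\langle M_2(t)\rangle&<\infty,&&1/2<\alpha<1.
\end{aligned}
\end{equation}
For $\alpha\ge1$ the wave vectors of the uniform chain carry the weight $2\sin^2(k/2)$, and $\langle M_2(t)\rangle/t^2\to\langle1/m\rangle/4$. At $\alpha=1$ the second moment therefore passes directly from bounded to ballistic.

In particular, the $t^{1/2}$ growth reported at $\alpha=0.75$ in Ref.~\cite{source} cannot persist in the infinite chain. A heuristic estimate, which is not part of the proof, suggests why it was seen. For the masses used there, the weak-disorder formula~\cite{izrailev} reads $\gamma\approx\tan^2(k/2)S(2k)/50$. The localization length then exceeds $10^3$ sites already at $k=1/2$. A chain of $10^4$ masses leaves little room for the asymptotic regime.

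\section{Summary and Conclusions}

We have proved sharp laws for the spreading of energy in harmonic chains with $1/k^\alpha$ mass correlations, over the whole range $0\le\alpha<1$ in which the infinite chain is disordered. Two lengths enter the proof. The phase of a vibration is randomized within $\omega^{-2/(1+\alpha)}$ sites, which is the scale of Ref.~\cite{john}. Its energy is confined only on the scale $\omega^{-(2-\alpha)}$, and this length governs transport. Averaged over disorder and time, the fraction of energy beyond a distance $R\le ct$ is of order $R^{-1/(2-\alpha)}$ after an impulse and $R^{-3/(2-\alpha)}$ after a displacement.

At $\alpha=0$ these results prove the laws of Ref.~\cite{datta} for the masses considered here. For $0<\alpha<1$ they replace the constant exponents of Ref.~\cite{source} by exponents that decrease with $\alpha$, and they establish the form anticipated for a different chain in Ref.~\cite{zakeri}. After a displacement, the growth of the mean second moment stops altogether for $1/2<\alpha<1$.

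We have not determined the prefactors. The logarithmic lower bound and the single-sample exponents are proved only for time averages. Throughout, the limit $N\to\infty$ precedes $t\to\infty$, so the finite-size effects that arise for $\alpha\ge1$~\cite{kantelhardt,pires} are not addressed.

\end{document}
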